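# A short proof of the convergence theorem for doubly incompressible laminations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lecuire proved that a sequence of Kleinian representations subconverges when laminations approximating a doubly incompressible lamination have bounded length. We give a proof that uses no structure theory of small actions on real trees. That theory is replaced by one estimate: the level surfaces of a map to such a tree have polynomial growth, and they also satisfy a linear isoperimetric inequality.

## 1. Introduction

Let $M$ be a compact, connected, orientable 3-manifold with $\chi(\partial M)<0$ whose interior admits a complete hyperbolic metric. Put $G=\pi_1M$. Let $S$ be the union of the non-torus components of $\partial M$, with a fixed hyperbolic metric.

Throughout, $\lambda$ is a *doubly incompressible* measured lamination on $S$. This means that there is $\eta>0$ with $i(\lambda,\partial E)\ge\eta$ for every essential disc or annulus $E\subset M$.

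**Theorem** (Lecuire [L1, Theorem 6.6]). *Let $\rho_n:G\to\mathrm{PSL}_2(\mathbb C)$ be discrete and faithful. Suppose that $\lambda_n\to\lambda$ in $\mathcal{ML}(S)$, that the supports $|\lambda_n|$ converge to $|\lambda|$ in the Hausdorff topology, and that the lengths $\ell_{\rho_n}(\lambda_n)$ are bounded. Then a subsequence of $(\rho_n)$ converges up to conjugation.*

Compressible boundary and torus boundary components are allowed. The length $\ell_\rho(\mu)$ is the integral, against $\mu\times$arclength, of the asymptotic speed of the leaves under a $\rho$-equivariant map to $\mathbb H^3$. This is the usual length for weighted multicurves and for realized laminations. We bound the speed of individual leaves, so the proof also applies if length is defined by approximation with multicurves.

**Previous proofs.** The theorem descends from Thurston's double limit theorem and his compactness theorem for acylindrical manifolds, through work of Morgan–Shalen, Otal, Canary, Ohshika and Kleineidam–Souto [KS]. See the survey [L3]. Lecuire's proof, the simplest I know of in this generality, rests on:

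- the Morgan–Shalen theory of measured laminations in 3-manifolds [MS2], or Thurston's broken windows theorem;
- Skora's theorem on small actions of surface groups [S];
- the characteristic submanifold;
- Casson's criterion and the results on homoclinic leaves and annular laminations in [KS, L2];
- Otal's realization and continuity theorems.

It also treats the $I$-bundle over a pair of pants separately. Kim, Lecuire and Ohshika [KLO] remove the Hausdorff hypothesis for convex cocompact representations, by a longer argument built on this machinery. We do not reprove that extension.

**What is new.** The proof below uses none of the five listed ingredients, does not use the Rips machine, and has no exceptional manifold. Call a lamination *good* if its lifted leaves are uniform quasi-geodesics and are determined by their endpoints. Section 3 derives goodness from double incompressibility by cut and paste. The main new step is Section 4, where a direct averaging argument shows that a small action resolved on $S$ by a good lamination has a fixed point.

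The outer strategy of Section 5, taking a Hausdorff limit of Morgan–Otal laminations, is that of [KS, L1]. Other borrowed ideas are credited where they occur.

## 2. Background

We use elementary facts about geodesic laminations [CEG, I.4] and the following classical results. A tilde denotes the full preimage in the universal cover $\tilde M$, so $\tilde S$ need not be simply connected.

**(F1) A reference structure** (Thurston; see [Mo]). We may regard $G$ as a geometrically finite Kleinian group with only rank two cusps, in such a way that the following holds. If $\mathcal C$ is the closed 1-neighbourhood of the convex hull of the limit set, then $\tilde M$ is $\mathcal C$ minus disjoint open horoballs. Thus $\tilde S=\partial\mathcal C$, and its union with the limit set is a 2-sphere. Virtually abelian subgroups of $G$ are undistorted copies of $\mathbb Z^k$ with $k\le2$. The same reference structure is used in [L1].

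**(F2) Subsurface groups.** Finitely generated subgroups $H<G$ are geometrically finite [Mo, §7]. If $H$ is a free or surface group, its orbit map therefore extends continuously to a map $\partial H\to\partial\mathbb H^3$. The only pairs of points identified are the fixed pairs of elements that are parabolic in $G$ (Floyd [F]).

**(F3) Dehn's lemma, the loop theorem and the annulus theorem** [J, Chapters I and VIII]. The last says the following. Let $F\subset\partial M$ be a compact incompressible subsurface. If some $\pi_1$-injective annulus $(A,\partial A)\to(M,F)$ is not homotopic rel boundary into $F$, then some embedded annulus has the same properties.

Take $F$ to be the tori together with a neighbourhood of a geodesic multicurve $c$. An incompressible annulus with boundary in $F$ that deforms into $\partial M$ also deforms into $F$. Hence:

> **(A)** If $i(\lambda,c)<\eta/2$, then the components of $c$ are loxodromic in $G$, and no nontrivial element of $G$ preserves two different components of $\tilde c$.

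**(F4) Limit trees** [MS1, Be, Pa]. Suppose $(\rho_n)$ has no subsequence converging up to conjugation. Along a subsequence there are $\varepsilon_n\to0$, points $o_n\in\mathbb H^3$, and an action of $G$ on a pointed real tree $(T,o)$ with
$$\varepsilon_n\,d(o_n,\rho_n(g)o_n)\to d(o,go)\qquad(g\in G).$$
This action has no global fixed point, and it is *small*: arc stabilizers are virtually abelian. Each torus subgroup is parabolic under every $\rho_n$, so it fixes a point of $T$.

**(F5) Resolutions** (Morgan–Otal [MO]; see [KLO, Theorem A]). A *morphism* of real trees is a map such that every segment is a finite union of isometrically mapped segments. A measured lamination $\beta$ on $S$ *resolves* a $G$-tree $T$ if, on each component of $S$, its dual tree has an equivariant morphism to $T$. For any action, small or not, and any pants decomposition of $S$, there is a resolving $\beta$ such that each pants curve $\gamma$ has translation length $i(\beta,\gamma)$ in $T$.

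**(F6) Quasi-geodesics** [CDP, Chapter 3]. We use the Morse lemma and the local-to-global principle. The latter says that for each $K$ there are $R,K'$ such that, in any 1-hyperbolic geodesic space, a path that is $K$-quasi-geodesic on all intervals of length $R$ is $K'$-quasi-geodesic.

Fix a relatively compact fundamental set $D\subset\tilde S$. If $G$ acts on a pointed space $(X,o)$, we view paths of $\tilde S$ in $X$ by sending $gD$ to $go$. A lamination $L$ is *quasi-geodesic in $X$* if the leaves of $\tilde L$ become quasi-geodesics with uniform constants.

**Lemma 1.** *Let $G$ act isometrically on pointed 1-hyperbolic geodesic spaces $X$ and $X_n$, with $d(o_n,go_n)\to d(o,go)$ for all $g$. Suppose $L$ is quasi-geodesic in $X$ and $L_n\to L$ in the Hausdorff topology. Then for large $n$, $L_n$ is quasi-geodesic in $X_n$, with constants independent of $n$.*

*Proof.* Fix $R$. For large $n$, each leaf segment of $L_n$ of length $R$ lies within distance 1 of a leaf segment of $L$. Up to translation, these segments meet only finitely many translates of $D$. So for large $n$ they are $K$-quasi-geodesic in $X_n$, with $K$ independent of $R$. Apply (F6). ∎

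## 3. Good laminations

A lamination $L$ on $S$ is **good** if

1. it is quasi-geodesic in $\mathbb H^3$ for the reference structure, and
2. distinct leaves of $\tilde L$ have distinct pairs of endpoints in $\partial\mathbb H^3$.

Assume (1), and write $l^*$ for the geodesic of $\mathbb H^3$ with the same endpoints as a leaf $l$. By compactness there is $\delta>0$ such that no leaf of $\tilde L$ meets a transverse geodesic arc of length at most $\delta$ twice. Such arcs give charts for the space of leaves of $\tilde L$. By the Morse lemma, $l\mapsto l^*$ is continuous and proper.

The next lemma is the shortest loop argument of Maskit and Meeks–Yau.

**Lemma 2.** *Every loop $c$ in $\tilde S$ that is essential in $\tilde S$ satisfies $i(\lambda,c)\ge\eta$.*

*Proof.* Represent $\lambda$ by a measured foliation $|\theta|$. Take a smooth Riemannian metric on $S$ slightly larger than the degenerate metric $\theta^2$. Then every closed curve has length at least its intersection number with $\lambda$, and $c$ has a representative of length at most $i(\lambda,c)+\varepsilon$.

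Let $m$ be a shortest essential loop in $\tilde S$. It is an embedded geodesic. Suppose it meets a translate $gm$ with $g\neq1$. The two are different, because $G$ is torsion-free. Since $\tilde S$ is planar, they cross at least twice. Two crossing points cut them into four arcs. Join the shortest arc to each of the two arcs of the other curve. One of the resulting loops is essential, is no longer than $m$, and has a corner. This is impossible.

So $m$ projects to a simple curve, which bounds a disc by Dehn's lemma. Hence $\eta\le i(\lambda,m)\le i(\lambda,c)+\varepsilon$. ∎

**Lemma 3.** *Let $k$ be a complete geodesic in $\tilde S$ of total transverse measure $\lambda(k)<\eta/2$. If both ends of $k$ are quasi-geodesic rays in $\mathbb H^3$, their endpoints are distinct.*

*Proof.* Otherwise $k$ has arbitrarily long subarcs whose two ends are a bounded distance apart in $\mathbb H^3$. Translate these arcs and pass to a subsequence so that both ends converge in $\tilde S$. If a limit lies on a lift of a closed leaf of $\lambda$, arrange that the points converging to it all lie on that leaf or all lie on one side of it.

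Join two late arcs of very different lengths by two short arcs. The short arcs have arbitrarily small measure, so the resulting loop has measure less than $\eta$. It is essential, by the triangle inequality in $\mathbb H^2$. This contradicts Lemma 2. ∎

**Proposition 4.** *Let $L$ be a lamination that does not cross $\lambda$.*

*(a) $L$ is quasi-geodesic in $\mathbb H^3$.*

*(b) If no closed leaf of $\lambda$ is accumulated by other leaves of $L$, then $L$ is good.*

Related statements appear in [L1, L2]. The surgery in (a) is Otal's wave argument, and (b) follows the idea of Thurston's injectivity theorem.

*Proof of (a).* Closed leaves are covered by (A). Let $\Lambda$ be an irrational minimal sublamination, and let $\Sigma$ be the subsurface it fills. Then $\partial\Sigma$ does not cross $\lambda$, and every non-peripheral closed geodesic of $\Sigma$ crosses $\Lambda$.

Suppose $\Sigma$ is incompressible. By (F2), each lifted leaf has two distinct endpoints, which vary continuously with the leaf. By compactness, the leaves stay uniformly close to the corresponding geodesics. They are also uniformly proper in $\mathbb H^3$, because $\pi_1\Sigma$ injects into $G$. So they are uniform quasi-geodesics.

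Suppose $\Sigma$ is compressible. Choose a geodesic meridian $m\subset\Sigma$ with $i(\lambda,m)$ less than twice the infimum over all meridians in $\Sigma$. It is non-peripheral, so the leaves of $\Lambda$ cross it with bounded gaps.

Two consecutive crossings of a lifted leaf cannot lie on the same lift of $m$. If they did, the leaf arc between them, together with the arc of $m$ of smaller measure, would form a meridian in $\Sigma$ of measure at most $i(\lambda,m)/2$. The lifts of a disc bounded by $m$ each separate $\mathcal C$, and they are a definite distance apart. A lifted leaf therefore crosses these discs at a linear rate and never recrosses one. So the leaves are uniform quasi-geodesics.

Finitely many leaves of $L$ remain. Each of their ends is asymptotic to a leaf already treated. By Lemma 3 their two endpoints are distinct, so they are quasi-geodesics too.

*Proof of (b).* **Step 1: $l\mapsto l^*$ is locally injective.** Let $J\subset\tilde S$ be a short transversal with $\lambda(J)<\eta/2$. Suppose two leaf rays starting on $J$ have the same endpoint. Then their lifts to $\mathbb H^2$, starting on one lift of $J$, are asymptotic. Otherwise the geodesic joining their ideal endpoints would contradict Lemma 3.

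So distinct leaves through $J$ cannot share both endpoints. Such a $J$ passes through every point of $\tilde L$ that is not on a lifted closed leaf of $\lambda$, and those leaves are isolated by hypothesis.

**Step 2: reduction to a covering.** Suppose two leaves have the same endpoints. Follow them to infinity, translate back by $G$, and take a limit. This gives two leaves of lifted minimal sublaminations over the same geodesic $\xi$. They are distinct by Step 1.

Let $\Lambda$ be the union of the minimal sublaminations having a lifted leaf over $\xi$. The lifted leaves of each map onto $Y=\overline{G\xi}$, and every $G$-orbit in $Y$ is dense. By properness and Step 1, the number of leaves of $\tilde\Lambda$ over a point of $Y$ is finite and upper semicontinuous. Being $G$-invariant, it is a constant $k\ge2$. So $l\mapsto l^*$ is a $k$-fold covering of $Y$.

If $\Lambda$ has a closed leaf, then $Y$ is countable and $\Lambda$ is a multicurve. This contradicts (A). So all components of $\Lambda$ are irrational, and $G$ acts freely on $Y$. There are only countably many boundary leaves, so we may choose $\xi$ so that none of the leaves $l_1,\dots,l_k$ over it is a boundary leaf of $\tilde\Lambda$.

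**Step 3: the sheets are ordered alike.** Take short transversals $J_i$ through the $l_i$, with disjoint embedded images in $S$ and total measure less than $\eta/2$. Over a neighbourhood $U\subset Y$ of $\xi$, the covering has sections $s_i:U\to J_i\cap\tilde\Lambda$.

Fix $i\neq1$. For $\zeta\in U\cap G\xi$, the leaves through $s_1(\zeta)$ and $s_i(\zeta)$, together with their two endpoints, form a Jordan curve in the sphere of (F1). These curves are pairwise disjoint by Step 1, since only boundary leaves can be asymptotic. Each crosses $J_1$ once and $J_i$ once.

Among three such curves, the middle one along either arc is the one that separates the other two. Since $G\xi$ is dense, $s_is_1^{-1}$ is monotone. We may therefore shrink $U$ and the $J_i$, as much as we like, so that $U$ is ordered and each $s_i$ is a monotone bijection onto $J_i\cap\tilde\Lambda$.

**Step 4: closing up.** Call $h^{-1}\xi$ a *return* if it lies in $U$. At a return, the $k$ leaves over $\xi$ cross the $k$ arcs $hJ_i$, one each. For small $U$ the returns are far apart, so all $k$ leaves meet them in the same order.

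Orient $\zeta_0=\xi$. Let $\zeta_1$ be its first return on a chosen side of $\zeta_0$ in $U$, and let $\zeta_2$ be its first return between $\zeta_0$ and $\zeta_1$. Two of these three have the same direction. Call the earlier one $\zeta$ and the later one $g^{-1}\zeta$. No return that is between them in time lies between them in $U$.

Take the $k$ leaf segments over $\zeta$ from $\bigcup J_i$ to $\bigcup gJ_i$, and the $k$ arcs $[s_i(\zeta),s_i(g^{-1}\zeta)]\subset J_i$. By Step 3 they project to an embedded closed 1-manifold $c\subset S$, of measure less than $\eta/2$. Their translates under $\langle g\rangle$ form $k$ lines in $\tilde S$, each preserved by $g^{k!}$.

As $U$ shrinks, these lines consist of ever longer leaf segments joined by ever shorter jumps, without reversal. By (F6) they are uniform quasi-geodesics, and their straightenings in $\tilde S$ converge to $l_1,\dots,l_k$. So the straightenings are eventually distinct. The geodesic multicurve determined by $c$ then contradicts (A). ∎

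**Lemma 5.** *Goodness is open in the Hausdorff topology.*

*Proof.* Let $L_n\to L$ with $L$ good. By Lemma 1, the $L_n$ are eventually uniformly quasi-geodesic. Suppose $\tilde L_n$ has leaves $l_n\ne l_n'$ with the same endpoints. After translation they subconverge to leaves of $\tilde L$ with the same endpoints, hence to one leaf. So for large $n$ they come within $\delta$ of each other, where $\delta$ is the constant for $L$.

Distinct geodesics of $\mathbb H^2$ diverge, so we can follow them to a place where they are exactly $\delta$ apart. Translate this place into $D$ and take a limit. We obtain two distinct leaves of $\tilde L$ with the same endpoints, a contradiction. ∎

## 4. A fixed point theorem

**Proposition 6.** *Let $G$ have a small action on a real tree $T$, in which each torus subgroup fixes a point. If $T$ is resolved by a measured lamination $\beta$ with good, possibly empty, support, then $G$ fixes a point of $T$.*

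Triangulate $M$ so that on $S$ the edges are geodesic and the vertices avoid $|\beta|$. Let $E$ be the set of edges of $\tilde M$, invariantly oriented. Let $E_0\subset E$ be a finite set of orbit representatives, and let $E_S$ be the set of edges in $\tilde S$. For an oriented leaf or leaf segment $\sigma$ of $\tilde\beta$ and $e\in E_S$, write $\sigma\cdot e$ for the algebraic intersection number. Segments are taken to end off the edges.

We first show that the sides of a polygon made of leaf segments almost cancel. The method is that of the Brooks and Barge–Ghys quasimorphisms [BG].

**Lemma 7.** *There is $C$ with the following property. Suppose a 1-cycle in $\mathbb H^3$ is a sum of $m$ paths, each either a leaf segment $\sigma_i$ of $\tilde\beta$ or a path of length at most 1. Then*
$$\sum_{e\in E_S}\Big|\sum_i\sigma_i\cdot e\Big|\le Cm.$$

*Proof.* By goodness, $l\mapsto l^*$ embeds the oriented leaves as a closed subset of the manifold of oriented geodesics of $\mathbb H^3$. On this subset, $l^*\mapsto l\cdot e$ is locally constant and compactly supported. Extend it to a smooth, compactly supported function $\varphi_e$ that is odd under reversal. Do this equivariantly in $e$.

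Fix an even bump function $\psi\ge 0$ on $\mathbb R$ of integral 1. For a unit vector $v$ tangent to an oriented geodesic $\xi$, put $F_e(v)=\varphi_e(\xi)\psi(s)$. Here $s$ is the distance along $\xi$ from $v$ to the projection of the midpoint of $e$. The supports of the $F_e$ have bounded overlap, so
$$F=(F_e):T^1\mathbb H^3\to\ell^1(E_S)$$
is bounded, Lipschitz and odd. Put $q(x,y)=\int_{[x,y]}F$.

The inscribed circle of a geodesic triangle cuts its sides into three pairs of segments. The two segments of a pair converge exponentially and are traversed in opposite directions. Hence
$$\|q(x,y)+q(y,z)+q(z,x)\|_1\le C. \tag{1}$$

For a segment $\sigma$ from $x$ to $y$ in a leaf $l$, we also have
$$\|q(x,y)-(\sigma\cdot e)_e\|_1\le C. \tag{2}$$
Indeed, by (1) we may replace $x$ and $y$ by their projections to $l^*$, at bounded cost. Boundedly many edges lie near $x$ or $y$, and each contributes a bounded amount. For every other edge, the two coordinates are both $l\cdot e$ or both $0$.

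Cone the cycle to a point and apply (1). The sum of $q$ over the endpoint pairs of the $m$ paths then has norm $O(m)$. The short paths contribute $O(m)$, and (2) finishes the proof. ∎

*Proof of Proposition 6.* Define an equivariant map $f$ from the 1-skeleton of $\tilde M$ to $T$ as follows.

- On $\tilde S$, send each edge to the segment it spans in the dual tree of $\beta$, and apply the morphism.
- Send each boundary horosphere to a point fixed by its stabilizer.
- Place the other vertices equivariantly, and send the other edges to segments.

Each edge is sent to a concatenation of boundedly many segments. The image $T_0$ is a countable union of segments, and carries an invariant length measure $dt$.

Discard an invariant countable subset of $T_0$ containing its branch points and endpoints, and the images of the vertices, the subdivision points and the complementary regions of $\tilde\beta$. Each remaining point has two sides. From now on, $t$ denotes such a point together with a choice of side.

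For a vertex $x$, let $u_t(x)=1$ if $f(x)$ is on the chosen side of $t$, and $u_t(x)=0$ otherwise. Let $c_t$ be the coboundary of $u_t$. It is supported on
$$Z_t=\{e\in E: t\in f(e)\}.$$
Make $Z_t$ a graph of uniformly bounded degree by joining edges that lie in a common triangle. For $P\subset Z_t$, let $\partial P$ be the set of adjacent pairs with one member in $P$ and one in $Z_t\setminus P$.

**Step 1: for almost every $t$, balls in $Z_t$ grow polynomially.** This count goes back to Plante, Thurston and Morgan–Shalen.

The fixed set of an element of $G$ meets each segment in an interval. So, outside a countable set of $t$, any finitely many elements fixing $t$ fix a common arc. By smallness and (F1), $\mathrm{Stab}(t)$ is then abelian, and has $O(r^2)$ elements of word length at most $r$.

Cut $K=f(E_0)$ into finitely many segments, and identify them with disjoint intervals of $\mathbb R$. Consider a path $g_0e_0,\dots,g_re_r$ in $Z_t$, with $e_i\in E_0$. After translating, we may assume $g_0=1$. The points $g_i^{-1}t$ lie in $K$, and the elements $g_{i+1}^{-1}g_i$ lie in a fixed finite set. So each point is obtained from the previous one by one of finitely many maps $x\mapsto\pm x+b$.

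Thus $g_r^{-1}t$ takes polynomially many values in $r$. Two choices of $g_r$ giving the same value differ by an element of $\mathrm{Stab}(t)$ of length $O(r)$. This proves Step 1.

**Step 2: an isoperimetric inequality.** Fix a vertex $x\in\tilde S$, an element $g\in G$, and an edge path $a$ from $x$ to $gx$. We claim that there is $C$, independent of $t$, such that for all finite $P\subset Z_t$,
$$\sum_{h\in G}\big|(1_Pc_t)(ha)\big|\le C\,|\partial P|. \tag{3}$$

Let $e^*$ be the 2-cell of $\tilde M$ dual to $e$, and put $W=\sum_{e\in P}c_t(e)\,e^*$. This is a piece of the level surface over $t$. Its boundary is $z_1+z_2$, where $z_1$ is dual to the coboundary of $1_Pc_t$, and
$$z_2=\sum_{e\in P\cap E_S}c_t(e)\,(e^*\cap\tilde S).$$
Since $c_t$ is a cocycle, $z_1$ has length $O(|\partial P|)$.

We show the same for $z_2$. The preimages of $t$ in the dual trees determine a family of leaves of $\tilde\beta$, counted with multiplicity and oriented by the chosen side of $t$. For $e\in E_S$ we have $c_t(e)=\sum_l l\cdot e$, summed over this family. Each edge is crossed boundedly many times by the family, and each edge crossed lies in $Z_t$.

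Along these leaves, take the maximal runs of consecutive crossings with edges of $P$. They give leaf segments $\sigma_i$, and the coefficient of $z_2$ at $e$ is $\sum_i\sigma_i\cdot e$. Each run ends at a pair in $\partial P$, so there are $O(|\partial P|)$ runs. Join their ends to the centres of the triangles containing them. Together with $z_1$, they form a cycle as in Lemma 7, with $m=O(|\partial P|)$. Hence $z_2$, and so $\partial W$, has length $O(|\partial P|)$.

Perturb $a$ to a properly embedded arc in $\tilde M$. Let $\omega$ be a Thom form of this arc, supported in a thin tube that misses the dual 1-skeleton. It is a closed, compactly supported 2-form on $\mathcal C$, and
$$(1_Pc_t)(ha)=\int_W h_*\omega.$$
Since $\mathcal C$ is convex, Stokes' theorem lets us replace $W$ by a geodesic cone on $\partial W$. In $\mathbb H^3$ the area of this cone is at most the length of $\partial W$. Finally, $\sum_h|h_*\omega|$ is uniformly bounded on $\mathcal C$. This proves (3).

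**Step 3: averaging.** We use the standard partition of unity on a graph of subexponential growth, followed by mass transport. Let $d_t$ be the graph distance in $Z_t$, infinite between different components. For $0<\varepsilon<1$ and $e,z\in Z_t$, put
$$p_{t,z}(e)=\frac{\exp(-\varepsilon d_t(e,z))}{\sum_{z'\in Z_t}\exp(-\varepsilon d_t(e,z'))}.$$
Put $p_{t,z}(e)=0$ if $e$ or $z$ is outside $Z_t$. The denominator is finite by Step 1, so $\sum_zp_{t,z}=1$ on $Z_t$. The values of $p_{t,z}$ at adjacent edges differ by a factor of at most $\exp(2\varepsilon)$.

For $s>0$ the set $\{p_{t,z}>s\}$ is finite. Apply (3) to it and integrate over $s$. This gives
$$\sum_{h\in G}\big|(p_{t,z}c_t)(ha)\big|\le C\sum_{e\sim e'}|p_{t,z}(e)-p_{t,z}(e')|\le C'\varepsilon\sum_{e\in E}p_{t,z}(e),$$
where $\sim$ is adjacency in $Z_t$, and $C'$ is independent of $t$, $z$ and $\varepsilon$.

Sum over $z\in E_0$ and integrate over $t$, counting both sides of each point. The construction is equivariant, $dt$ is invariant, and $G$ acts freely on $E$. So the left side becomes
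$$\int\sum_{z\in E}\big|(p_{t,z}c_t)(a)\big|\,dt\ \ge\ \int|c_t(a)|\,dt=2\,d\big(f(x),gf(x)\big).$$
The right side becomes
$$C'\varepsilon\int\sum_{e\in E_0}\sum_{z\in E}p_{t,z}(e)\,dt\ \le\ 2C'\varepsilon\sum_{e\in E_0}\operatorname{length}f(e).$$
Letting $\varepsilon\to0$ gives $gf(x)=f(x)$. Since $g$ was arbitrary, $G$ fixes $f(x)$. ∎

## 5. Proof of the Theorem

Suppose no subsequence converges, and take $T$ and $\varepsilon_n$ from (F4).

**Claim.** *Some component of $|\lambda|$ is quasi-geodesic in $T$.*

For each component $\Lambda$, choose simple closed geodesics $\gamma_j^\Lambda\to\Lambda$ in the Hausdorff topology, with $\gamma_j^\Lambda=\Lambda$ if $\Lambda$ is closed. For large $j$ these curves are disjoint. Extend them to a pants decomposition, and let $\beta_j$ be given by (F5). Pass to a subsequence so that $|\beta_j|$ converges to a lamination $B$, possibly empty.

If some $\beta_j$ crosses a closed leaf of $\lambda$, that leaf has positive translation length in $T$, and the claim holds. Otherwise each closed leaf of $\lambda$ has a fixed collar that meets no other leaf of any $\beta_j$, and the same is true for $B$.

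If $B$ did not cross $\lambda$, it would be good by Proposition 4. Then $|\beta_j|$ would be good for large $j$ by Lemma 5, and Proposition 6 would give a global fixed point. So $B$ crosses an irrational component $\Lambda$.

By minimality there are $R,\theta>0$ such that, for all large $j$, every leaf segment of $\Lambda$ of length $R$ crosses $\beta_j$ in its interior at an angle at least $\theta$. Work in $\mathbb H^2$. Given a leaf segment $\sigma$ of $\Lambda$ of length $2R$, extend it by $R$ at each end. The two extensions cross leaves $b$ and $b'$ of $\beta_j$ at angle at least $\theta$.

Fix $j$ so large that, for every such $\sigma$, some lift of $\gamma_j^\Lambda$ also crosses $b$ and $b'$. Every leaf of $\beta_j$ crossing $\sigma$ separates $b$ from $b'$. So the image of $\sigma$ in the dual tree lies on the axis of this lift. The morphism to $T$ is isometric on that axis, because it is 1-Lipschitz and preserves the translation length.

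Each leaf of $\Lambda$ therefore determines a line in the dual tree on which the morphism is a local isometry, and hence an isometry. By compactness, leaf segments of length $R$ have $\beta_j$-measure bounded above and away from zero. This proves the claim.

Now let $\Lambda$ be the component given by the claim. Let $\mu_n$ be the part of $\lambda_n$ in a small fixed neighbourhood of $\Lambda$. By hypothesis $|\mu_n|\to\Lambda$, and the length $\ell_S(\mu_n)$ on $S$ has a positive limit.

Apply Lemma 1 with $X=T$ and $X_n=\varepsilon_n\mathbb H^3$, on which $G$ acts through $\rho_n$. It gives $\kappa>0$ such that, for large $n$, every leaf of $\mu_n$ has asymptotic speed at least $\kappa/\varepsilon_n$ in $\mathbb H^3$. Hence
$$\ell_{\rho_n}(\lambda_n)\ge\frac{\kappa}{\varepsilon_n}\,\ell_S(\mu_n)\longrightarrow\infty,$$
a contradiction. ∎

## 6. A by-product

This section is not needed for the Theorem. The structure in (F1) was arbitrary, so Section 3 also recovers the realization theorem [L1, Theorem 5.1].

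**Corollary.** *The lamination $\lambda$ is realized by a pleated surface in $\mathbb H^3/G$, and this surface embeds $|\lambda|$ in the tangent line bundle.*

*Proof.* Extend $|\lambda|$ to a maximal lamination $L$. Approximate $L$ by maximal laminations $L_n$ with finitely many leaves. By Proposition 4(a) and Lemma 1, these are eventually uniformly quasi-geodesic. Straightening their leaves and complementary triangles gives pleated surfaces with metrics $s_n$ [CEG, I.5.3].

We bound $s_n$ by the spike estimate of Bonahon [Bo]. Fix a closed geodesic $c$ transverse to $L$. It is cut by $L_n$ into arcs. The number of these with length in $[e^{-r-1},e^{-r}]$ is bounded independently of $r$ and $n$, because $c$ crosses each spike boundedly often per unit of depth.

The leaves $l,l'$ through the ends of such an arc stay close for time $r-O(1)$ in both directions. So the projections of those ends to $l^*$ and $l'^*$ are $O(e^{-\alpha r})$ apart, for a fixed $\alpha>0$. Summing over the arcs bounds the $s_n$-length of $c$.

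Applied to a finite filling family of curves, this shows that $(s_n)$ is bounded in Teichmüller space. On each component, the equivariant lifts of the pleated surfaces are 1-Lipschitz and have the same non-elementary holonomy. They therefore subconverge, and the limit is a pleated surface realizing $L$. Injectivity on $|\lambda|$ is Proposition 4(b). ∎
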